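\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathsf D}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\meet}{\mathrm{meet}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\obj}{\mathtt{Obj}}
\newcommand{\QP}{\mathrm{QP}}

\title{The Factor 3 in Fair Aggregation is Optimal\\ for the Edit and Chebyshev Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

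\begin{document}
\maketitle

\begin{abstract}
Fair rank aggregation asks for a ranking that is close to a list of input rankings and gives every group of candidates a prescribed share of the top positions. Chakraborty, Das, Khan and Subramanian showed that an exact algorithm for the closest fair ranking yields a $3$-approximation under any metric. They improved on this factor for the Ulam metric and asked whether the same is possible for other metrics. We show that in general it is not. Our main result concerns the edit distance, and the Ulam distance with repeated symbols, between rankings of candidates of two types. Here the closest fair ranking is computable exactly, but no $(3-\eps)$-approximation for fair aggregation exists unless NP has quasi-polynomial time algorithms. This holds for the median, the center and every generalized mean, already with a single constraint on the top $k$ positions. It holds even if a $(1+\eps)$-optimal unconstrained aggregate is supplied with the input, so the entire gap is caused by fairness. For ordinary permutations and many groups, we show that $3$ is also the exact approximation threshold of the fair median under the Chebyshev metric, unless $\mathrm P=\mathrm{NP}$.
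\end{abstract}

\section{Introduction}
Summarizing many sequences by a single one is a basic task in voting, information retrieval and computational biology. One fixes a metric and looks for a \emph{median}, which minimizes the total distance to the inputs, or a \emph{center}, which minimizes the largest distance. When the sequences rank people, the summary may also have to be \emph{fair}: each protected group must receive between a minimum and a maximum share of the leading positions~\cite{CSV18,WISB22,CDKS22}.

Chakraborty, Das, Khan and Subramanian~\cite{CDKS22} reduced this \emph{fair rank aggregation} (FRA) problem to its one-input case, the \emph{closest fair ranking} (CFR) problem. They gave two meta-algorithms. The first replaces each input by a closest fair ranking and returns the best of these. The second aggregates without constraints and then moves to a closest fair ranking. With exact subroutines, each has ratio $3$, for every metric and every generalized mean objective. For the Ulam median with constantly many groups they obtained a ratio slightly below $3$, and they asked for such an improvement under the Kendall tau or other metrics.

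The answers so far have been positive. For Kendall tau, there is a $(2+\eps)$-approximation under top-$k$ constraints and a $2.881$-approximation whenever CFR can be solved exactly~\cite{CDDY25}. Both extend to matroidal constraints~\cite{AY26}. For the Spearman footrule there is a $2$-approximation~\cite{CMSY26}. This suggests that the factor $3$ might only reflect how little the meta-algorithms know about the metric. The natural test case is the edit distance. The Ulam metric is studied in good part as its repetition-free special case~\cite{CDK21}, and the same dynamic programming approach solves CFR for both.

\subsection{Our Contributions}
Our main contribution is that \emph{the factor $3$ is optimal for the edit distance} (Theorem~\ref{thm:main}). We consider \emph{typed rankings}, in which members of the same group are interchangeable. With two groups, the inputs and the output are binary strings with the same numbers of zeros and ones. We prove that approximating FRA within $3-\eps$ is impossible unless $\mathrm{NP}\subseteq\QP$, where $\QP=\mathrm{DTIME}(2^{\mathrm{polylog}\,N})$. The result covers all generalized means and all three fairness notions of~\cite{CDKS22}. It applies both to the Levenshtein distance and to the number of character moves. Hence the $(3-\eps)$-approximation of~\cite{CDKS22} for the Ulam metric cannot survive the repetition of symbols.

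The lower bound is not inherited from the unconstrained problem. Our reduction itself outputs a $(1+\eps)$-optimal unconstrained aggregate, and the fair problem stays hard when this ranking is given to the algorithm. So both meta-algorithms are optimal on the same instances.

Our second contribution is a much simpler result for ordinary permutations. Under the Chebyshev (maximum displacement) metric, the threshold is again $3$, now assuming only $\mathrm P\ne\mathrm{NP}$ (Theorem~\ref{thm:cheb}). The table summarizes both results. The upper bounds are those of Corollary~\ref{cor:three}.

\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
Metric & \#Groups & Exponent & Ratio & Hardness & Assumption & Reference\\\hline
Edit (typed) & $2$ & $1\le q\le\infty$ & $3$ & $3-\eps$ & $\mathrm{NP}\not\subseteq\QP$ & Theorem~\ref{thm:main}\\\hline
Ulam (typed) & $2$ & $1\le q\le\infty$ & $3$ & $3-\eps$ & $\mathrm{NP}\not\subseteq\QP$ & Theorem~\ref{thm:main}\\\hline
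Chebyshev & Arbitrary & $1\le q<\infty$ & $3$ & $3-\eps$ & $\mathrm P\ne\mathrm{NP}$ & Theorem~\ref{thm:cheb}\\\hline
\end{tabular}
\end{center}

The idea behind the main theorem is as follows. Let $\delta$ be a unit of distance. Fairness forces the output to have $\delta$ fewer ones near the top than any input has. Each input makes claims about an unknown assignment. For an honest output, the claims can be made true by cheap cyclic shifts, after which the output is \emph{contained} in the input and the distance is $\delta$. On the other hand, any $K$ contradictory claims have an intersection that is smaller by about $K\delta$, however they are shifted. An output of the required weight therefore has about $\delta$ ones outside most of them, and pays $\delta+2\delta$. The core of the proof is a gadget with this containment property and this $K$-wise intersection property (Lemma~\ref{lem:base}).

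\paragraph{Comparison with earlier work.}
We know of no published lower bound matching the ratio of the meta-algorithms under any standard metric. The closest result is due to Azgor et al.~\cite{ACC26}. They show that the Ulam median and center of permutations are NP-hard to approximate within $35/34-\eps$, and this carries over to FRA by making the constraints vacuous. Median and center strings under the edit distance are NP-hard to compute exactly~\cite{HC00,NR05}.

Several of our tools are borrowed. Recursive cyclic shifts were used for edit distance lower bounds by Andoni, Krauthgamer and Onak~\cite{AKO10}. Chen et al.~\cite{CGL19} encoded interactive proofs in string alignment problems. Our dimension-halving step is the inner-product argument of Bootle et al.\ and B\"unz et al.~\cite{BCC16,BBB18}, a relative of sum-check~\cite{LFKN92}. The base gadget is inspired by quotients of the hypercube~\cite{KN06} and homology covers of graphs~\cite{AGS12}, which do not provide the containment that we need. The cyclic passage from median to center is from~\cite{BBD09}. The source problem is Chan's~\cite{Cha16}.

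\subsection{Other related work}
Without fairness, the Kendall tau median has a PTAS~\cite{KS07}. The Ulam median of permutations can be approximated below $2$~\cite{CDK21}, with ratio $1.968$ in~\cite{CDN26}. Center rankings under several metrics, including the maximum displacement, are studied in~\cite{BBGH15}. The $\ell_1$-distortion of the edit distance was recently determined up to constants in the exponent, with lower bounds from tree constructions~\cite{Ope26}.

\section{Preliminaries}
\paragraph{Notations.}
We write $[n]=\{1,\dots,n\}$. For a binary string $x$, $|x|$ is its length and $|x|_1$ its number of ones. All expectations over finite sets are uniform. There are $d$ candidates, partitioned into groups. A \emph{ranking} is a permutation of the candidates. A \emph{typed ranking} is the string obtained from a ranking by replacing each candidate by the name of its group. So all typed rankings in an instance are rearrangements of one multiset.

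\paragraph{Distance measures on rankings.}
An \emph{alignment} writes two strings in two rows, padded with gaps, with no column of two gaps. Its cost is the number of columns whose entries differ. The cost is at least the difference of the lengths, and at least the difference of the numbers of ones.

\begin{definition}[Edit and Ulam distances]
The \emph{edit distance} $\ED(x,y)$ is the least cost of an alignment of $x$ and $y$. The least number of insertions and deletions turning $x$ into $y$ is $\ID(x,y)=|x|+|y|-2\,\mathsf{LCS}(x,y)$. The \emph{Ulam distance} of two typed rankings, which counts character moves, is $\U(x,y)=d-\mathsf{LCS}(x,y)$.
\end{definition}

For typed rankings, $\ED\le\ID=2\U$. It therefore suffices to prove lower bounds for $\ED$ and upper bounds for $\ID$.

\begin{definition}[Chebyshev distance]
The \emph{Chebyshev distance} of two rankings is the largest difference between the two positions of a candidate.
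\end{definition}

\paragraph{Fair rankings.}
We use the notions of~\cite{CDKS22}. Each group $i$ has rational parameters $\alpha_i,\beta_i\in[0,1]$. Let $n_i(\ell)$ be the number of its members in the first $\ell$ positions.

\begin{definition}[Fairness]
A ranking or typed ranking is \emph{$k$-fair} if $\lfloor\alpha_i\ell\rfloor\le n_i(\ell)\le\lceil\beta_i\ell\rceil$ holds for all $i$ and $\ell=k$. It is \emph{strict-$k$-fair} if this holds for all $\ell\ge k$. Given $b$ such that all $b\alpha_i$ and $b\beta_i$ are integers, it is \emph{block-$k$-fair} if this holds for all multiples $\ell\ge k$ of $b$.
\end{definition}

\begin{definition}[$q$-mean fair aggregation]
Given a list $x_1,\dots,x_n$ of rankings or typed rankings, a metric $\rho$ and $q\in[1,\infty]$, find a fair $y$ minimizing $\obj_q(y)=(\E_i\rho(x_i,y)^q)^{1/q}$, where $\obj_\infty(y)=\max_i\rho(x_i,y)$. CFR is the case $n=1$.
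\end{definition}

Averaging instead of summing does not affect approximation ratios, and it gives
\begin{equation}\label{eq:means}
\E_i\rho(x_i,y)\le\obj_q(y)\le\max_i\rho(x_i,y).
\end{equation}

\section{Closest Fair Ranking}
We first record that the factor $3$ is achievable in both of our settings.

\begin{theorem}\label{thm:cfr}
CFR can be solved exactly in polynomial time
\begin{enumerate}
\item for typed rankings with constantly many groups, under $\ED$ or $\U$ and any of the three fairness notions;
\item for rankings with any number of groups, under the Chebyshev distance and $k$-fairness.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is a dynamic program in the spirit of the one for the Ulam metric in~\cite{CDKS22}. A state consists of the length of a prefix of the input $x$ and the vector of group counts of a prefix of the output. Discard states whose count vector violates fairness. A transition reads a symbol of $x$, writes an output symbol, or does both. It is free if it reads and writes the same symbol, and costs $1$ otherwise. For $\ID$ we forbid reading one symbol while writing a different one. A shortest path from the empty state to the full state gives a closest fair typed ranking.

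For the second part, fix a radius $t$. A set $T$ of $k$ candidates is the top-$k$ set of a ranking within distance $t$ of $x$ if and only if $T$ contains the first $k-t$ candidates of $x$ and lies among the first $k+t$. Necessity is clear. For sufficiency, list $T$ and then its complement, each in the order of $x$. A member of $T$ overtakes at most $t$ candidates, and a non-member is overtaken by at most $t$. So we need integers $m_i$ with sum $k$ such that
\[
\max\{\lfloor\alpha_ik\rfloor,n_i(k-t)\}\le m_i\le\min\{\lceil\beta_ik\rceil,n_i(k+t)\},
\]
where the counts refer to $x$ and their arguments are truncated to $[0,d]$. This is easy to test for each $t$, and $T$ then consists of the first $m_i$ members of each group $i$.
\end{proof}

\begin{corollary}\label{cor:three}
In both settings, $q$-mean fair aggregation has a polynomial time $3$-approximation for every $q\in[1,\infty]$.
\end{corollary}
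\begin{proof}
Apply the first meta-algorithm of~\cite{CDKS22}, whose analysis we recall. Let $y^*$ be optimal, let $x_j$ be an input nearest to $y^*$, and let $y$ be a closest fair solution to $x_j$. Then $\rho(y^*,y)\le2\rho(y^*,x_j)$, so $\rho(x_i,y)\le3\rho(x_i,y^*)$ for all $i$. It remains to try all $j$.
\end{proof}

\section{Fair Rank Aggregation}
We now prove the matching lower bounds, starting with the simpler one.

\subsection{Optimality of the 3-factor for Chebyshev}
\begin{theorem}\label{thm:cheb}
For every finite $q\ge1$ and every $\eps>0$, it is NP-hard to approximate $q$-mean $k$-fair rank aggregation under the Chebyshev distance within $3-\eps$.
\end{theorem}
\begin{proof}
By~\cite{DGKR05}, for every $\eta\in(0,1)$ there is an $r$ for which it is NP-hard to distinguish $r$-uniform hypergraphs having a vertex cover with at most a $2\eta$ fraction of the vertices from those in which every cover has at least a $1-\eta$ fraction.

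For each hyperedge $e$, create a group of candidates $(e,v)$, $v\in e$. Let $s$ be the number of these candidates, $W=\lceil s/\eta\rceil$ and $k=2W$. Add a group of $5W$ \emph{fillers}, which appear in the same order in every ranking we construct. The input $x_v$ of a vertex $v$ places the candidates $(e,v)$ right after filler $5W$, and all other non-fillers right after filler $3W$. Set $\alpha=1/k$ for the hyperedge groups, $\alpha=0$ for the fillers, and $\beta=1$ for all groups. Fairness then says that every hyperedge group appears in the top $k$.

Given a small cover, choose a candidate $(e,v)$ with $v$ in the cover for each $e$. Place the chosen candidates after filler $2W-s$, and the other non-fillers after filler $4W$. This ranking is fair. It is within $3W+2s$ of every input, and within $W+2s$ of $x_v$ when $v$ is outside the cover. Hence $\obj_q^q\le((1+2\eta)^q+2\eta(3+2\eta)^q)W^q$.

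Conversely, in any fair ranking the vertices $v$ with some $(e,v)$ in the top $k$ form a cover, and each of them has $x_v$ at distance at least $3W$. If all covers are large, then $\obj_q^q\ge(1-\eta)(3W)^q$. The ratio of the two bounds on $\obj_q$ tends to $3$ as $\eta\to0$.
\end{proof}

\subsection{Optimality of the 3-factor for edit distance}
\begin{theorem}\label{thm:main}
Fix $\eps>0$, $q\in[1,\infty]$, a metric $\rho\in\{\ED,\U\}$ and any of the three fairness notions. Unless $\mathrm{NP}\subseteq\QP$, no polynomial or quasi-polynomial time algorithm approximates $q$-mean fair aggregation of typed rankings with two groups within $3-\eps$. This remains true if the algorithm is also given a $(1+\eps)$-approximate solution of the same instance without the fairness constraints.
\end{theorem}

The rest of this section proves the theorem. Throughout, $K\ge20$ is an integer constant, chosen at the end in terms of $\eps$. We first prove the gap in an intermediate space of \emph{tables} (Sections~\ref{sec:gadget} and~\ref{sec:csp}) and then transfer it to strings (Section~\ref{sec:strings}).

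\paragraph{Tables and rotations.}
A \emph{shape} is a list of $h$ levels, where level $i$ consists of a cyclic group $\Z_{T_i}$ and a finite nonempty set $\Lambda_i$ of \emph{tags}. A \emph{cell} is a tuple $(t_1,r_1,\dots,t_h,r_h)$ with $t_i\in\Z_{T_i}$ and $r_i\in\Lambda_i$. A \emph{table} $f$ is a $\{0,1\}$-valued function on cells, and its \emph{weight} $\wt(f)$ is its mean. We write $f[t,r]$ for the table obtained by fixing the first level, and similarly for several levels. We omit the tag of a level that has only one.

A \emph{rotation} $\theta$ keeps all tags and replaces each $t_i$ by $t_i+s_i$, where $s_i$ is an arbitrary function of $(t_1,r_1,\dots,t_{i-1},r_{i-1})$. One may picture a prover who picks $s_i$ before a verifier draws $(t_i,r_i)$. Rotations form a group of permutations of the cells. Hence
\[
\D(f,g)=\min_\theta\E|f-g\circ\theta|
\]
is symmetric and satisfies the triangle inequality. For $\lambda\in[-1,1]$ and bits $a,b$, let $\kappa_\lambda(a,b)=|a-b|-\lambda(b-a)\in[0,2]$, and put
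\[
\D_\lambda(f,g)=\min_\theta\E\kappa_\lambda(f,g\circ\theta)=\D(f,g)-\lambda(\wt(g)-\wt(f)).
\]
Thus $\D_0=\D$ and $0\le\D_\lambda\le2$. Splitting off the first level gives
\begin{equation}\label{eq:rec}
\D_\lambda(f,g)=\min_s\E_{t,r}\D_\lambda(f[t,r],g[t+s,r]).
\end{equation}
Write $f\preceq g$ if $f\le g\circ\theta$ pointwise for some rotation $\theta$. This relation is transitive and implies $\D(f,g)=\wt(g)-\wt(f)$. Finally, let
\[
\meet(g_1,\dots,g_r)=\max_{\theta_1,\dots,\theta_r}\wt\big(\min_j g_j\circ\theta_j\big).
\]
If $g$ and $g'$ both have weight $\mu$, then $\D(g,g')=2(\mu-\meet(g,g'))$.

\subsection{A monotone gadget}\label{sec:gadget}
Let $\F$ be a field of prime size $F>K$.

\begin{definition}[Gadget]
An \emph{$(N,\eta)$-gadget} consists of numbers $\mu,\delta>0$ and tables $Y(a,w)$, $X(\ell,v)$ and $Z$ of one shape, for $a,\ell\in\F^N$ and $w,v\in\F$, such that:
\begin{itemize}
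\item[(G1)] $\wt(Y(a,w))=\mu-\delta$, $\wt(X(\ell,v))=\mu$ and $\wt(Z)\le\mu+(1+\eta)\delta$.
\item[(G2)] $X(\ell,v)\preceq Z$ always, and $Y(a,w)\preceq X(\ell,v)$ whenever $\langle a,\ell\rangle+w=v$.
\item[(G3)] If $v_1,\dots,v_K$ are distinct, then $\meet(X(\ell,v_1),\dots,X(\ell,v_K))\le\mu-(1-\eta)(K-1)\delta$.
\item[(G4)] If $\ell\ne\ell'$, then $\meet(X(\ell,v),X(\ell',v'))\le\mu-(1-\eta)\delta$.
\end{itemize}
\end{definition}

The table $X(\ell,v)$ represents the claim that $\langle a,\ell\rangle+w=v$. The table $Z$ will become the unconstrained aggregate.

\begin{lemma}\label{lem:base}
There is an explicit $(1,1/F)$-gadget with one level and $2^{O(F^3\log F)}$ cells.
\end{lemma}
\begin{proof}
Consider a directed graph with three layers. The \emph{points} $(a,w)\in\F^2$ have height $0$, the \emph{lines} $(\ell,v)\in\F^2$ have height $1$, and one \emph{apex} has height $2$. A \emph{lower} edge goes from $(a,w)$ to $(\ell,v)$ when $a\ell+w=v$. An \emph{upper} edge goes from each line to the apex. Call lines with equal $\ell$ \emph{parallel}. No point is adjacent to two distinct parallel lines.

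Number the $m=F^3+F^2$ edges from $0$ to $m-1$. Set $M=K+KmF$ and $B=2M+3$. For an integer vector $c$ indexed by the edges, let
\[
\partial c=\sum_e c_e\,(\mathbf 1_{\mathrm{head}(e)}-\mathbf 1_{\mathrm{tail}(e)}),\qquad
\chi(c)=\sum_e c_eB^e \bmod B^m .
\]
If all $|c_e|<B$ and $\chi(c)=0$, then $c=0$, as one sees digit by digit. We view nonnegative vectors $c$ as multisets of edges, of size $|c|$.

The single level has group $\Z_{B^m}$. Its tags are the integer vectors indexed by the vertices with entries in $[-M-3,M+3]$. The number $\Omega$ of cells is $2^{O(F^3\log F)}$. The table of a vertex $u$ equals $1$ exactly on the cells
\[
\big(\chi(c),\ \mathbf 1_u-\partial c\big),\qquad c\ge0,\quad |c|=M+\mathrm{height}(u).
\]
The tables of points, lines and the apex are $Y$, $X$ and $Z$, respectively.

\emph{Weights.} There are $V(s)=\binom{s+m-1}{m-1}$ multisets of size $s$, and distinct multisets give distinct cells. Let $W(s)=V(s)-V(s-1)=\binom{s+m-2}{m-2}$, and set $\mu=V(M+1)/\Omega$ and $\delta=W(M+1)/\Omega$. From $W(s-1)/W(s)=s/(s+m-2)$ and the choice of $M$ we get
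\begin{equation}\label{eq:W}
W(M+2)\le(1+\tfrac1F)W(M+1),\qquad W(M+1-i)\ge(1-\tfrac1F)W(M+1)\quad(0\le i<K).
\end{equation}
This proves (G1).

\emph{Containment.} Let $e$ be an edge from $u$ to $u'$. Then $\mathbf 1_u-\partial c=\mathbf 1_{u'}-\partial(c+e)$. So the shift by $\chi(e)$ takes the cell of $c$ in the table of $u$ to the cell of $c+e$ in the table of $u'$. This proves (G2).

\emph{Intersections.} Take distinct lines $x_1,\dots,x_r$ with $r\ge2$, and shift their tables by $s_1,\dots,s_r$. A cell $(t,\zeta)$ common to all of them comes with multisets $c_1,\dots,c_r$ of size $M+1$ such that
\[
\chi(c_j)=t+s_j,\qquad \mathbf 1_{x_j}-\partial c_j=\zeta .
\]
If there is no common cell, there is nothing to prove. Otherwise, $\chi(c_j-c_1)=s_j-s_1$ does not depend on the cell. The entries of $c_j-c_1$ lie in $[-M-1,M+1]$, so the vector $c_j-c_1$ itself does not depend on the cell. Neither does the multiset $o_j=c_j-\min_ic_i$, where the minimum is coordinatewise. All the $o_j$ have the same size $\sigma$. The cell is determined by $\min_ic_i$, which has size $M+1-\sigma$. Hence there are at most $V(M+1-\sigma)$ common cells.

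The vector $\xi=\mathbf 1_{x_j}-\partial o_j$ is the same for all $j$. As the lines are distinct, $\sigma\ge1$, which gives (G4).

Now suppose that the lines are parallel. For a point $u$, $\xi(u)$ is the number of edges of $o_j$ leaving $u$. So every $o_j$ has the same number $\sigma_1$ of lower edges and the same number $\sigma_2=\sigma-\sigma_1$ of upper edges, and at most $\sigma_1$ points have $\xi(u)\ge1$. For a line $x$,
\[
\xi(x)=[x=x_j]-\#\{\text{edges of $o_j$ entering $x$}\}+\#\{\text{edges of $o_j$ leaving $x$}\}.
\]
Taking $j=1$ shows that at most $\sigma_2+1$ lines have $\xi(x)\ge1$. If $\xi(x_j)\le0$, then $o_j$ has an edge entering $x_j$, so $x_j$ is adjacent to a point $u$ with $\xi(u)\ge1$. Since the lines are parallel, this happens for at most $\sigma_1$ indices $j$. Therefore $r\le\sigma+1$. For $r=K$, the number of common cells is at most
\[
V(M+2-K)=V(M+1)-\sum_{i=0}^{K-2}W(M+1-i),
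\]
and (G3) follows from~\eqref{eq:W}.
\end{proof}

The next lemma raises the dimension at the price of only two small levels.

\begin{lemma}\label{lem:fold}
From an $(N,\eta)$-gadget with $\eta\le1$ one obtains a $(2N,\eta+K^2/(F-1))$-gadget with the same $\mu$ and $\delta$, by adding two levels with group $\Z_F$ and at most $F$ tags.
\end{lemma}
\begin{proof}
The first new level has one tag, and the second has tags $r\in\F\setminus\{0\}$. Split vectors into halves, $a=(a^0,a^1)$ and $\ell=(\ell^0,\ell^1)$. Define $Z'[t_1,t_2,r]=Z$ and
\begin{align*}
Y'(a,w)[t_1,t_2,r]&=Y(a^0+ra^1,\ w+rt_1+r^{-1}t_2),\\
X'(\ell,v)[t_1,t_2,r]&=X(\ell^0+r^{-1}\ell^1,\ v+rt_1+r^{-1}t_2).
\end{align*}
Property (G1) and the first half of (G2) are immediate. With $s_1=\langle a^1,\ell^0\rangle$ and $s_2=\langle a^0,\ell^1\rangle$,
\[
\langle a^0+ra^1,\ \ell^0+r^{-1}\ell^1\rangle=\langle a,\ell\rangle+rs_1+r^{-1}s_2 .
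\]
So if $\langle a,\ell\rangle+w=v$, then $Y'(a,w)[t_1,t_2,r]\preceq X'(\ell,v)[t_1+s_1,t_2+s_2,r]$ for all $t_1,t_2,r$. This completes (G2).

For (G3), fix rotations of the $K$ tables and fix $(t_1,t_2)$. This determines the shifts $s_1^j,s_2^j$ of the $j$-th table, which cannot depend on $r$. At tag $r$, the $j$-th table is a rotation of
\[
X\big(\ell^0+r^{-1}\ell^1,\ v_j+r(t_1+s_1^j)+r^{-1}(t_2+s_2^j)\big).
\]
The second arguments for $i\ne j$ agree only if $(s_1^i-s_1^j)r^2+(v_i-v_j)r+(s_2^i-s_2^j)=0$. This polynomial is nonzero, so it has at most two roots. Thus all $K$ arguments are distinct except for at most $K^2$ values of $r$. Bound the weight of the intersection by $\mu$ for those values and by the old (G3) for the others, and average.

For (G4), distinct vectors $\ell,\ell'$ have the same image $\ell^0+r^{-1}\ell^1$ for at most one $r$, and we average in the same way.
\end{proof}

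\subsection{From constraint satisfaction to tables}\label{sec:csp}
Fix a prime $p\ge2K^7$ and let $C=\{(c_1+jc_2)_{j\in[K]}:c_1,c_2\in\Z_p\}\subset\Z_p^K$. An \emph{instance} has disjoint variable sets $V_1,\dots,V_K$ and a list of constraints. A constraint $e$ consists of variables $u_j^e\in V_j$ and offsets $b_j^e\in\Z_p$ for $j\in[K]$. An assignment $A$ of values in $\Z_p$ satisfies $e$ if $(A(u_j^e)-b_j^e)_j\in C$. The \emph{value} of the instance is the largest fraction of constraints satisfied by one assignment.

\begin{theorem}[Chan~\cite{Cha16}]\label{thm:chan}
Let $K\ge3$, let $G$ be a finite abelian group, and let $C$ be a proper subgroup of $G^K$ whose projection to every two coordinates is uniform. For every $\gamma>0$, it is NP-hard to distinguish $K$-partite instances as above, over $G$, of value at least $1-\gamma$ from those of value at most $|C|/|G|^K+\gamma$.
\end{theorem}

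Weights on constraints are removed by repetition in the usual way. Our $C$ satisfies the hypothesis, and we take $\gamma=p^{2-K}$. Thus YES instances have value at least $1-1/K$, and NO instances have value at most $2p^{2-K}$. We replace the instance by $K$ disjoint copies of itself, which preserves its value. Let $n$ be the number of constraints, and let $N=2^H$ be the least power of two bounding the numbers of variables and constraints.

\begin{claim}\label{clm:hits}
In a NO instance, give each variable $u$ a list $\mathcal L(u)\subseteq\Z_p$ of size at most $K$, and give each constraint $e$ a word $c^e\in C$. Call $(e,j)$ a \emph{hit} if $b_j^e+c_j^e\in\mathcal L(u_j^e)$. Then at most a $3/K$ fraction of all pairs $(e,j)$ are hits.
\end{claim}
\begin{proof}
Let $\zeta$ be the fraction of constraints with at least three hits. For some set $I$ of three indices, at least a $\zeta/K^3$ fraction of the constraints have hits at all indices in $I$. Assign each variable of $V_j$, $j\in I$, a random element of its list (any value if the list is empty). Assign all other variables uniformly from $\Z_p$. Each of these constraints is satisfied with probability at least $K^{-3}p^{3-K}$. Hence $\zeta K^{-6}p^{3-K}\le2p^{2-K}$, which gives $\zeta\le1/K$. Every other constraint has at most two hits.
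\end{proof}

\begin{lemma}\label{lem:tables}
Let $\lambda=1-2/K$. From an instance one can construct, in time $2^{O(\log^4N)}$, numbers $\mu,\delta$, tables $g_1,\dots,g_n$ of weight $\mu$, and a table $g^*$, with the following properties.
\begin{enumerate}
\item[(a)] In every case, $\D(g^*,g_i)\le(1+1/K)\delta$ for all $i$, and every table $f$ has $\E_i\D(f,g_i)\ge(1-2/K)\delta$.
\item[(b)] In the YES case, some table $f$ of weight $\mu-\delta$ has $\D(f,g_i)\le(1+3/K)\delta$ for all $i$.
\item[(c)] In the NO case, every table $f$ has $\E_i\D_\lambda(f,g_i)\ge(2-10/K)\delta$.
\end{enumerate}
The shape has $O(\log N)$ levels. Its number of cells and $1/\delta$ are at most $2^{O(\log^4N)}$, and tables of weight $\mu-\delta$ exist in every case.
\end{lemma}
\begin{proof}
Choose a prime $F=O(\log N)$ with $F>\max\{p,\,2(H+1)K^3\}$. Lemma~\ref{lem:base} and $H$ applications of Lemma~\ref{lem:fold} give an $(N,1/K)$-gadget within the stated size bounds. Identify the variables with coordinates of $\F^N$, and $\Z_p$ as a set with $\{0,\dots,p-1\}\subset\F$. For a variable $u$, write $X_u(v)=X(\mathbf 1_u,v)$. For an assignment $A$, viewed as a vector and padded with zeros, write $Y_A=Y(A,0)$. By (G2), $Y_A\preceq X_u(A(u))$.

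Add two levels with group $\Z_p$, the first with one tag and the second with tags $j\in[K]$. For each constraint $e$, define
\[
G_e[t_1,t_2,j]=X_{u_j^e}(b_j^e+t_1+jt_2),
\]
with the argument computed modulo $p$. Then add one more level on top, with the trivial group and tags $r\in\Z_n$. Numbering the constraints modulo $n$, put $g_i[0,r]=G_{i+r}$. By~\eqref{eq:rec}, for every $f$ and every $\lambda'\in[-1,1]$,
\[
\E_i\D_{\lambda'}(f,g_i)=\E_r\E_e\D_{\lambda'}(f[0,r],G_e).
\]
So it is enough to prove the lower bounds for the tables $G_e$. Moreover, if $f[0,r]=f_0$ for all $r$, then $\D(f,g_i)=\E_e\D(f_0,G_e)$ for every $i$.

\emph{(a).} Let $G^*[t_1,t_2,j]=Z$ and $g^*[0,r]=G^*$. Then $G_e\preceq G^*$, and (G1) gives the upper bound. If $e$ and $e'$ lie in different copies of the instance, they share no variable, so (G4) and~\eqref{eq:rec} give $\D(G_e,G_{e'})\ge2(1-1/K)\delta$. By the triangle inequality, every $f$ has
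\[
\E_e\D(f,G_e)\ge\tfrac12\E_{e,e'}\D(G_e,G_{e'})\ge(1-1/K)^2\delta .
\]

\emph{(b).} For an assignment $A$, let $f_0[t_1,t_2,j]=Y_{A+t_1+jt_2}$, where the constant is added to every variable modulo $p$. This table has weight $\mu-\delta$. If $A$ satisfies $e$, then $A(u_j^e)=b_j^e+s_1+js_2$ for some $s_1,s_2$ and all $j$. Shifting by $s_1$ and $s_2$ shows that $f_0\preceq G_e$, so $\D(f_0,G_e)=\delta$. For any $e$, both $f_0\preceq G^*$ and $G_e\preceq G^*$ hold, so $\D(f_0,G_e)\le(3+2/K)\delta\le4\delta$. Taking an optimal $A$ gives $\E_e\D(f_0,G_e)\le(1+3/K)\delta$.

\emph{(c).} We first bound how many claims about one variable can be close to a table. Let $\varphi$ be any table of the gadget's shape, let $v_1,\dots,v_K$ be distinct, and let $X_j$ be any rotation of $X_u(v_j)$. Pointwise,
\[
\kappa_\lambda(\varphi,X_j)=2(\varphi-X_j)_++\tfrac2K(X_j-\varphi),\qquad
\sum_j(\varphi-X_j)_+\ge\varphi-\min_jX_j .
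\]
When we average over cells and over $j$, the weight of $\varphi$ cancels, and (G3) gives
\[
\E_j\E\kappa_\lambda(\varphi,X_j)\ge\tfrac2K\big(\mu-\wt(\min_jX_j)\big)\ge2(1-1/K)^2\delta\ge2(1-2/K)\delta .
\]
Hence fewer than $K$ values $v$ satisfy $\D_\lambda(\varphi,X_u(v))<2(1-2/K)\delta$.

Now let $f$ have the shape of the $G_e$. Apply~\eqref{eq:rec} twice and move the minima inside the expectation over $(t_1,t_2)$, which can only decrease the value:
\[
\E_e\D_\lambda(f,G_e)\ge\E_{t_1,t_2}\E_e\min_{c\in C}\E_j\D_\lambda\big(f[t_1,t_2,j],X_{u_j^e}(b_j^e+c_j)\big).
\]
Fix $(t_1,t_2)$. For $u\in V_j$, let $\mathcal L(u)$ consist of the values $v\in\Z_p$ with $\D_\lambda(f[t_1,t_2,j],X_u(v))<2(1-2/K)\delta$. Let $c^e$ attain the minimum for $e$. By Claim~\ref{clm:hits} and $\D_\lambda\ge0$, the right-hand side is at least $2(1-2/K)(1-3/K)\delta\ge(2-10/K)\delta$.
\end{proof}

\subsection{From tables to strings}\label{sec:strings}
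We encode tables so that rotations cost almost nothing, while no other alignment helps. The second property must hold against arbitrary strings, not only against encodings.

\paragraph{Description of the encoding.}
Fix the shape and the number $\delta$ of Lemma~\ref{lem:tables}. Put
\[
P_i=3|\Lambda_i|,\qquad\Gamma=\sum_{i=1}^hT_iP_i,\qquad S=16K\Gamma .
\]
A \emph{label} is a tuple $(r_i,b_i)_{i\le h}$ with $r_i\in\Lambda_i$ and $b_i\in\{0,1,2\}$. To each label and each $j\in[S]$, assign a different word of the form $1110\,a_10\,a_20\cdots a_m0$ with $a_1,\dots,a_m\in\{0,1\}$, called the \emph{$j$-th bead} of the label. All beads have the same length $J$, logarithmic in their number. Set $R=\lceil2hK(SJ+2)/\delta\rceil$.

A \emph{slot} is a tuple $(c_1,t_1,r_1,b_1,\dots,c_h,t_h,r_h,b_h)$ with $c_i\in[R]$. It has a cell $(t_i,r_i)_i$, a label $(r_i,b_i)_i$, and an \emph{auxiliary part} $(c_i,b_i)_i$. A slot is determined by its cell and its auxiliary part. Number the slots $0,\dots,L-1$ lexicographically, listing each $\Z_{T_i}$ as $0,\dots,T_i-1$.

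The string $\Enc(g)$ is a concatenation over all slots in order. Each slot contributes the $S$ beads of its label, followed by $10$ if $g$ equals $1$ on its cell and by $0$ otherwise. We record three facts.
\begin{itemize}
\item $|\Enc(g)|\le\nu:=L(SJ+2)$, and $\delta L\ge\delta R\ge4K$.
\item Neither $|\Enc(g)|-L\,\wt(g)$ nor $|\Enc(g)|_1-L\,\wt(g)$ depends on $g$.
\item The word $111$ occurs only at the start of a bead. Hence every occurrence of a bead as a substring is one of the intended occurrences, even if zeros are added at both ends.
\end{itemize}

\begin{lemma}\label{lem:upper}
For all tables $f,g$, we have $\ID(\Enc(f),\Enc(g))\le L\,\D(f,g)+\delta L/K$.
\end{lemma}
\begin{proof}
Let $\theta$ attain $\D(f,g)$, and let $\theta_i$ apply only its shifts $s_1,\dots,s_i$. In $\Enc(g\circ\theta_{i-1})$, the slots that share their first $4(i-1)$ coordinates spell a word $u^R$, because nothing depends on $c_i$. In $\Enc(g\circ\theta_i)$ they spell $(u_2u_1)^R$, for some factorization $u=u_1u_2$. Deleting $u_1$ at the front and inserting it at the end costs at most $2|u|$. So each level costs at most $2\nu/R$, and all levels cost at most $2h\nu/R\le\delta L/K$. Finally, $\Enc(g\circ\theta)$ becomes $\Enc(f)$ by inserting or deleting a single one in each of $L\,\D(f,g)$ slots.
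\end{proof}

\begin{lemma}\label{lem:decode}
For every binary string $y$ there is a random table $f$, whose distribution depends only on $y$, with the following property. For every table $g$, every $\lambda\in[-1,1]$, and every string $x$ obtained by adding zeros at the ends of $\Enc(g)$,
\[
(1+1/K)\,\ED(y,x)\ \ge\ \lambda(|x|_1-|y|_1)+L\E\D_\lambda(f,g)-2 .
\]
\end{lemma}

The proof uses the fact that an almost total matching of slots behaves like a rotation.

\begin{claim}\label{clm:rigid}
Let $\pi$ be a strictly increasing, label-preserving map from slots to slots, defined on all but $U$ slots. There are rotations $\theta_c$, one for each auxiliary part $c$, such that for all but $(1+2\Gamma)U$ slots $\omega$ the slot $\pi(\omega)$ is defined and $\cell(\pi(\omega))=\theta_c(\cell(\omega))$, where $c$ is the auxiliary part of $\omega$.
\end{claim}
\begin{proof}
The domain and the image of $\pi$ each miss $U$ slots. So the displacement $\pi(\omega)-\omega$ has total variation at most $2U$ along the domain.

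Fix a level $i$. Let $B_i$ be the number of slots with given values of the first $4i$ coordinates, and let $\mathrm{blk}(\omega)=\lfloor\omega/B_i\rfloor$. Then $\mathrm{blk}(\omega)\bmod P_i$ encodes $(r_i,b_i)$, and $t_i=\lfloor\mathrm{blk}(\omega)/P_i\rfloor\bmod T_i$. A \emph{period} is an interval of $T_iP_iB_i$ slots that share their first $4(i-1)$ coordinates and $c_i$. Call it \emph{steady} if the displacements in it differ by at most $B_i$. At most $2U/B_i$ periods are unsteady, and they contain at most $2UT_iP_i$ slots.

The integer $\mathrm{blk}(\pi(\omega))-\mathrm{blk}(\omega)$ is a multiple of $P_i$, since labels are preserved. It differs from $(\pi(\omega)-\omega)/B_i$ by less than $1$. Within a steady period, two such integers therefore differ by less than $3\le P_i$, so they are all equal to one number $P_is$. In that period, $\pi$ adds $s$ to $t_i$ modulo $T_i$.

For a fixed $c$, a period of level $i$ is determined by $(t_1,r_1,\dots,t_{i-1},r_{i-1})$. So the numbers $s$ define a rotation $\theta_c$, where we use the shift $0$ for periods that are unsteady or miss the domain. The conclusion holds for every slot of the domain all of whose $h$ periods are steady.
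\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
In an alignment, call a substring of one row \emph{intact} if it occupies consecutive columns, each with equal entries. Its \emph{image} is the identical substring in the other row. Among disjoint substrings of one row, the number that are not intact is at most the cost of the alignment.

\emph{The table $f$.} Among all zero-padded encodings of tables, let $z$ be one nearest to $y$ in edit distance. Fix an optimal alignment of $z$ with $y$. Consider $j\in[S]$ and a slot $\omega<L-1$. In any encoding, the substring from the $j$-th bead of $\omega$ up to, but excluding, the $j$-th bead of $\omega+1$ has $n(j,\omega)+a$ ones. Here $a$ is the bit stored in $\omega$, and $n(j,\omega)$ depends only on $j$ and on the labels of the two slots.

If both of these beads of $z$ are intact, let $y(j,\omega)$ be the substring of $y$ from the first image up to, but excluding, the second. Set $f_j(\omega)=1$ if $y(j,\omega)$ is defined and has more than $n(j,\omega)$ ones, and $f_j(\omega)=0$ otherwise. Restricting $f_j$ to the slots with auxiliary part $c$ gives a table $f_{j,c}$. The random table is $f=f_{j,c}$ for uniform $j$ and $c$.

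\emph{Matching the slots.} Given $x$, fix an optimal alignment of $y$ with $x$. Call a bead of $z$ \emph{safe} if it is intact and its image in $y$ is intact in this second alignment. Let $U_j$ be the number of slots whose $j$-th bead is not safe. By the choice of $z$,
\begin{equation}\label{eq:U}
\sum_{j\in[S]}U_j\le\ED(z,y)+\ED(y,x)\le2\,\ED(y,x).
\end{equation}
Fix $j$. A safe $j$-th bead of a slot $\omega$ is carried to the $j$-th bead of a slot $\pi(\omega)$ of $x$ with the same label, and $\pi$ is strictly increasing. Call $\omega$ \emph{linked} if $\pi(\omega)$ and $\pi(\omega+1)$ are defined and consecutive. The domain and the image of $\pi$ each miss $U_j$ slots, so at most $3U_j+1$ slots are not linked.

\emph{Charging the cost.} Cut the alignment of $y$ with $x$ just before the image of each safe $j$-th bead. For a piece, let $\Delta$ be its number of ones in $x$ minus its number of ones in $y$. Its cost is at least $|\Delta|$, so its cost minus $\lambda\Delta$ is nonnegative.

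The piece of a linked slot $\omega$ has $\Delta=n(j,\omega)+a-|y(j,\omega)|_1$, where $a=g(\cell(\pi(\omega)))$. If $f_j(\omega)=1$ and $a=0$, then $\Delta\le-1$ and $|\Delta|-\lambda\Delta\ge1+\lambda$. If $f_j(\omega)=0$ and $a=1$, then $\Delta\ge1$ and $|\Delta|-\lambda\Delta\ge1-\lambda$. Summing over all pieces,
\[
\ED(y,x)-\lambda(|x|_1-|y|_1)\ge\sum_{\omega\text{ linked}}\kappa_\lambda\big(f_j(\omega),g(\cell(\pi(\omega)))\big).
\]
Apply Claim~\ref{clm:rigid} to $\pi$. Since $\Gamma\ge3$, at most $(4+2\Gamma)U_j+1\le4\Gamma U_j+1$ slots are unlinked or exceptional in that claim. As $0\le\kappa_\lambda\le2$, the last sum is at least
\[
L\E_c\E\kappa_\lambda(f_{j,c},g\circ\theta_c)-8\Gamma U_j-2\ \ge\ L\E_c\D_\lambda(f_{j,c},g)-8\Gamma U_j-2 .
\]
Average over $j$. By~\eqref{eq:U} and the choice of $S$, we have $8\Gamma\E_jU_j\le\ED(y,x)/K$, and the lemma follows.
\end{proof}

\subsection{Completing the reduction}
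\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The instance.} Take the tables of Lemma~\ref{lem:tables}. Set $k=\nu+6L$, $Q=2\nu k$ and $\tau=2\delta L$. For a table $g$, define
\[
x(g)=\Enc(g)\ 0^Q\ \Enc(1-g).
\]
The length and the number of ones of $x(g)$ do not depend on $g$. So these strings are typed rankings of one set of candidates, with groups $0$ and $1$. The inputs are $x_i=x(g_i)$, and the supplied unconstrained solution is $x(g^*)$.

The integer $B=|\Enc(g_i)|_1-\delta L$ does not depend on $i$. It is the number of ones in the encoding of any table of weight $\mu-\delta$, so $1\le B\le k$. Set $\alpha_0=\alpha_1=0$, $\beta_0=1$ and $\beta_1=B/k$, and use block length $k$. Under each fairness notion, a fair typed ranking has at most $B$ ones in its first $k$ positions.

Conversely, $x(f)$ is fair under all three notions whenever $\wt(f)=\mu-\delta$. Indeed, a prefix of length $\ell\in[k,Q]$ has exactly $B\le\beta_1\ell$ ones, and a longer prefix has at most $2\nu\le\beta_1Q$ ones. In particular, the instance is always feasible.

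The numbers $\Gamma$, $S$ and $R$ are at most $2^{O(\log^4N)}$, and $h=O(\log N)$. Hence the instance has size $2^{O(\log^5N)}$ and is constructed in that much time.

\emph{Upper bounds.} Since $\D(1-f,1-g)=\D(f,g)$, Lemma~\ref{lem:upper} gives
\[
\ID(x(f),x(g))\le2L\,\D(f,g)+\tau/K .
\]
By Lemma~\ref{lem:tables}(a), $x(g^*)$ is within $(1+2/K)\tau$ of every input. By Lemma~\ref{lem:tables}(b), in the YES case some fair typed ranking is within $(1+4/K)\tau$ of every input.

\emph{Lower bounds.} Let $y=y'y''$ be a typed ranking, with $|y'|=k$. Let $f'$ and $f''$ be the random tables that Lemma~\ref{lem:decode} assigns to $y'$ and $y''$. Suppose either that $\lambda=0$, or that $\lambda=1-2/K$ and $y$ is fair. We claim that for every $i$,
\begin{equation}\label{eq:final}
(1+1/K)\,\ED(y,x_i)\ge\lambda\tau+L\E\D_\lambda(f',g_i)+L\E\D_\lambda(1-f'',g_i)-4 .
\end{equation}
The right-hand side is at most $6L$, so we may assume that $\ED(y,x_i)\le6L$. Cut an optimal alignment of $y$ and $x_i$ after the $k$-th symbol of $y$. This splits $x_i=x'x''$ with $\big||x'|-k\big|\le6L$. So $x'$ is $\Enc(g_i)$ followed by zeros, and $x''$ is $\Enc(1-g_i)$ preceded by zeros. Since $y$ is a rearrangement of $x_i$,
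\[
|x'|_1-|y'|_1=|y''|_1-|x''|_1=B+\delta L-|y'|_1,
\]
and this is at least $\delta L$ when $y$ is fair. Apply Lemma~\ref{lem:decode} to $(y',x')$ with $\lambda$ and to $(y'',x'')$ with $-\lambda$, and add the two inequalities. As $\D_{-\lambda}(f'',1-g_i)=\D_\lambda(1-f'',g_i)$, we obtain~\eqref{eq:final}.

Now average~\eqref{eq:final} over $i$, using $4\le\tau/K$ and the fact that $f'$ and $f''$ do not depend on $i$. With $\lambda=0$, Lemma~\ref{lem:tables}(a) shows that every typed ranking $y$ satisfies
\[
\E_i\ED(y,x_i)\ge\frac{1-3/K}{1+1/K}\,\tau\ge(1-4/K)\tau .
\]
With $\lambda=1-2/K$, Lemma~\ref{lem:tables}(c) shows that in the NO case every fair $y$ satisfies
\[
\E_i\ED(y,x_i)\ge\frac{(1-2/K)+(2-10/K)-1/K}{1+1/K}\,\tau\ge(3-16/K)\tau .
\]

\emph{Choice of $K$.} All these bounds hold for both $\ED$ and $\ID=2\U$. We may assume $\eps<1$. Choose $K$ so that
\[
\frac{1+2/K}{1-4/K}\le1+\eps\qquad\text{and}\qquad(3-\eps)(1+4/K)<3-16/K .
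\]
By~\eqref{eq:means} and the first inequality, $x(g^*)$ is a $(1+\eps)$-approximate unconstrained solution for every $q$, in both the YES and the NO case. By~\eqref{eq:means} and the second, the output of a $(3-\eps)$-approximation algorithm has average distance less than $(3-16/K)\tau$ exactly in the YES case. A quasi-polynomial time algorithm would therefore solve the NP-hard problem of Theorem~\ref{thm:chan} in quasi-polynomial time.
\end{proof}

\section{Conclusion}
We have determined the approximation threshold of fair aggregation under the edit distance, the Ulam distance with repeated symbols, and the Chebyshev distance. In each case it equals the ratio $3$ of the meta-algorithms of~\cite{CDKS22}. For the first two metrics this is so even when the unconstrained problem has essentially been solved in advance. Thus an improvement below $3$ must use more about the metric than an exact algorithm for the closest fair ranking.

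Two limitations remain. Our main reduction has size $2^{O(\log^5N)}$, so Theorem~\ref{thm:main} needs a stronger assumption than $\mathrm P\ne\mathrm{NP}$. It also relies on repeated symbols, and so does not determine the threshold for the Ulam metric on permutations. It would be interesting to find that threshold, and to understand how it moves towards $3$ as the number of copies of a symbol grows.

\end{document}
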